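\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{booktabs}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\def\va{{\bm a}}\def\vb{{\bm b}}\def\vc{{\bm c}}\def\ve{{\bm e}}\def\vf{{\bm f}}
\def\vg{{\bm g}}\def\vp{{\bm p}}\def\vr{{\bm r}}\def\vu{{\bm u}}\def\vv{{\bm v}}
\def\vw{{\bm w}}\def\vx{{\bm x}}\def\vy{{\bm y}}\def\vz{{\bm z}}
\def\mA{{\bm A}}\def\mB{{\bm B}}\def\mD{{\bm D}}\def\mF{{\bm F}}\def\mG{{\bm G}}
\def\mH{{\bm H}}\def\mI{{\bm I}}\def\mJ{{\bm J}}\def\mN{{\bm N}}\def\mP{{\bm P}}
\def\mS{{\bm S}}\def\mPi{{\bm \Pi}}\def\sR{{\mathbb R}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{Explicit Superlinear Convergence Rates of Broyden's Methods\\ from Arbitrary Initial Matrices}
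\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local theory of Broyden's methods asks for a starting point near a solution and for an initial matrix near the Jacobian at that solution. We prove that Broyden's ``bad'' scheme does not need the second requirement. From every nonsingular initial matrix, with unit steps and without restarts, it converges Q-superlinearly in an explicit neighborhood, at an explicit rate of the form $(C/\sqrt k)^k$. The only possible obstruction is an exactly singular matrix, and a one-line rule removes it. The proof rests on an identity that expresses the residual through an adjugate matrix. The same identity gives local convergence for a class of rank-one updates that includes the inverse column-updating method in every dimension. For the ``good'' scheme the corresponding statement is false. Damping reverses the roles. A damped ``good'' scheme converges from every point and every matrix at an explicit superlinear rate, whereas no step-size rule that limits the growth of the residual makes the ``bad'' scheme converge on all linear systems.
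\end{abstract}

\section{Introduction}

Consider a system of nonlinear equations
\begin{equation}\label{obj}
\mF(\vx)=\bm 0,
\end{equation}
where $\mF:\sR^n\to\sR^n$ has a continuous Jacobian $\mJ(\vx)$. Newton's method solves it quickly near a solution $\vx_*$ at which $\mJ_*:=\mJ(\vx_*)$ is nonsingular, but it needs a new Jacobian at each step. Broyden's methods \cite{broyden} use instead a matrix $\mB_k$, or its inverse $\mH_k$, which is corrected by a rank-one update after each evaluation of $\mF$. The two classical updates are known as the ``good'' and the ``bad'' scheme.

Since the work of Broyden, Dennis and Mor\'e \cite{bdm}, the local theory of these methods has had two hypotheses: $\vx_0$ is close to $\vx_*$, and $\mB_0$ is close to $\mJ_*$. Lin, Ye and Zhang \cite{lyz} made this theory quantitative. They obtained rates of the form $(C/\sqrt k)^k$ under conditions that include $\norm{\mJ_*^{-1}\mB_0-\mI}_F\le 1/3$ for the ``good'' scheme and $\norm{\mJ_*\mH_0-\mI}_F\le1/2$ for the ``bad'' one. They name the condition on the matrix as the drawback of their analysis, and they regard it as unavoidable because the updates can produce singular matrices.

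This condition is severe. Broyden's methods are used when the Jacobian is unavailable, and $\mH_0$ is then often a multiple of the identity. The condition also confines the theory to a regime in which the two schemes behave alike, so it can say little about the old question of what distinguishes them \cite{martinez,griewank12,lyz}.

In this paper the initial matrix is arbitrary. Our contributions are as follows.
\begin{enumerate}
\item For \emph{every} nonsingular $\mH_0$, the ``bad'' scheme with unit steps converges Q-superlinearly from all points of an explicit neighborhood of $\vx_*$ (Theorem~\ref{thm:bad}). It satisfies
\[
\norm{\mF(\vx_k)}\le 2e^{\Psi_0}\left(\frac{2\norm{\mJ_*\mH_0-\mI}_F+1}{\sqrt k}\right)^k\norm{\mF(\vx_0)},
\]
where $\Psi_0$ is a log-determinant measure of $\mJ_*\mH_0$. If some $\mH_k$ is exactly singular, the classical iteration halts, and we show how to continue it with the same bound. No safeguard against nearly singular matrices is needed.
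\item Local convergence from every nonsingular $\mH_0$ holds, with R-order at least $2^{1/(2n)}$, for all rank-one secant updates that satisfy an angle condition (Theorem~\ref{thm:class}). This class contains the inverse column-updating method. To our knowledge, its local convergence without restarts was known only in two dimensions, even for an accurate $\mH_0$ \cite{lopes}.
\item We separate the two schemes in both directions. With unit steps, the ``good'' scheme can fail from every starting point near $\vx_*$ (Proposition~\ref{prop:good}). With a step cap and an acceptance test, it converges from every $\vx_0$ and every $\mB_0$ at an explicit superlinear rate, provided the Jacobian is Lipschitz and uniformly nonsingular (Theorem~\ref{thm:good}). In contrast, every step-size rule that limits the growth of the residual makes the ``bad'' scheme stagnate on an open set of linear problems (Theorem~\ref{thm:stall}).
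\end{enumerate}

\subsection{Organization}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:prelim} fixes the algorithms, notation and assumptions. Section~\ref{sec:main} contains the main results. Section~\ref{sec:examples} gives two examples that mark the limits of Theorem~\ref{thm:bad}. Section~\ref{sec:compare} compares our rates with existing ones, and Section~\ref{sec:conclusion} concludes. Deferred proofs are in the appendix.

\section{Related Work}\label{sec:related}

Local superlinear convergence of Broyden's methods was proved in \cite{bdm}; see also \cite{ds} and the surveys \cite{martinez,griewank12}. Rates of the form $(C/\sqrt k)^k$ appear in \cite{griewank87,lyz}. Greedy, random and block variants, which sample the Jacobian, have explicit rates as well \cite{ylz,block}. The explicit rates of \cite{lyz,ylz,block} all require an accurate initial matrix. From \cite{bdm} we take the Frobenius-norm potential, and from \cite{lyz} the scaling by $\mJ_*$ and the use of the arithmetic--geometric mean inequality.

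More is known for linear systems. Gay \cite{gay} proved that rank-one secant methods terminate within $2n$ steps when they do not break down, and O'Leary \cite{oleary} explained this by nested subspaces. Gay deduced local $2n$-step quadratic convergence of the ``good'' scheme on nonlinear problems. That deduction works in the setting of \cite{bdm}, where the matrices and their inverses stay bounded. Our Lemma~\ref{lem:gay} is a perturbed form of Gay's theorem that needs no bound on $\mH_k^{-1}$. Mor\'e and Trangenstein \cite{mt} proved global convergence on linear systems for a modified ``good'' update.

The inverse column-updating method is due to Mart\'inez and Zambaldi \cite{mz}. Lopes and Mart\'inez \cite{lopes} proved that it is R-superlinear if convergence is assumed, that it converges locally with restarts, and that it converges locally without restarts when $n=2$.

For the ``good'' scheme with derivative-free line searches, Griewank \cite{griewank86} and Li and Fukushima \cite{lf} proved global and asymptotically superlinear convergence. Theorem~\ref{thm:good} is an explicit counterpart of these results and, like them, controls the drift of the Jacobian through the step lengths. Jiang and Mokhtari \cite{jm} obtained explicit global rates for monotone equations with a different update, based on online learning. Deuflhard, Freund and Walter \cite{dfw} compared the two schemes with line searches on linear systems.

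\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Vectors and matrices are written in bold, $\mI$ is the identity, and $\ve_1,\dots,\ve_n$ is the standard basis. We write $\norm{\cdot}$ for the Euclidean and spectral norms and $\norm{\cdot}_F$ for the Frobenius norm. The adjugate satisfies $\adj(\mA)\mA=\mA\adj(\mA)=\det(\mA)\mI$. Its norm is the product of the $n-1$ largest singular values of $\mA$. For every square matrix $\mA$, singular or not,
\begin{equation}\label{eq:rankone}
\adj(\mA+\va\vb^\top)\,\va=\adj(\mA)\,\va,\qquad
\det(\mA+\va\vb^\top)=\det\mA+\vb^\top\adj(\mA)\,\va .
\end{equation}
The second formula is the matrix determinant lemma. For the first, the $j$th entry of $\adj(\mA)\va$ is the determinant of $\mA$ with its $j$th column replaced by $\va$. Adding multiples of $\va$ to the other columns does not change it.

\subsection{Broyden's Update}

\begin{algorithm}[t]
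\caption{Rank-one secant method with unit steps}\label{algo:unit}
\begin{algorithmic}[1]
\STATE Choose $\vx_0$ and a nonsingular $\mH_0$.
\FOR{$k\ge0$, while $\mF(\vx_k)\ne\bm0$}
\STATE Set $\vx_{k+1}=\vx_k-\mH_k\mF(\vx_k)$ and $\vu_k=\vx_{k+1}-\vx_k$.
\STATE \emph{Singular rule:} if $\vu_k=\bm0$, replace $\vu_k$ by the positive multiple of $\vu_{k-1}-\mH_{k-1}\vy_{k-1}$ for which $\norm{\mH_0^{-1}\vu_k}=\norm{\mF(\vx_k)}$.
\STATE Set $\vy_k=\mF(\vx_k+\vu_k)-\mF(\vx_k)$ and choose $\vc_k$ with $\vc_k^\top\vy_k=1$.
\STATE Set $\mH_{k+1}=\mH_k+(\vu_k-\mH_k\vy_k)\vc_k^\top$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{algo:unit} is the general rank-one method with the secant condition $\mH_{k+1}\vy_k=\vu_k$. The choices
\[
\vc_k=\frac{\vy_k}{\vy_k^\top\vy_k},\qquad
\vc_k=\frac{\mH_k^\top\vu_k}{\vu_k^\top\mH_k\vy_k},\qquad
\vc_k=\frac{\ve_j}{\ve_j^\top\vy_k}\ \text{ with }|\ve_j^\top\vy_k|=\norm{\vy_k}_\infty
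\]
give the ``bad'' scheme, the ``good'' scheme and the inverse column-updating method, respectively. If a method stops at a root, we take all later iterates to be that root.

By Lemma~\ref{lem:adj} below, the singular rule is invoked only when $\det\mH_k=0$ exactly. In that event the classical iteration takes a zero step and its update is undefined. The event is commonly excluded by assumption, as in \cite[Assumption~2]{lyz}. Under that assumption, our results on Algorithm~\ref{algo:unit} concern the classical methods verbatim.

\subsection{Notation for Convergence Analysis}
As in \cite{lyz}, let
\[
F_k:=\norm{\mF(\vx_k)},\quad R_k:=\norm{\mJ_*(\vx_k-\vx_*)},\quad
\mu:=1/\norm{\mJ_*^{-1}},\quad L:=\norm{\mJ_*},\quad \varkappa:=L/\mu .
\]
Let $s_1\ge\dots\ge s_n>0$ be the singular values of $\mJ_*\mH_0$. We measure the initial matrix by
\begin{equation}\label{eq:measures}
\tau_0:=\norm{\mI-\mJ_*\mH_0}_F,\qquad
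\nu:=\max\{1,\norm{\mI-\mJ_*\mH_0}\},\qquad
\Psi_0:=\sum_{j=1}^n\left(s_j^2-1-2\ln s_j\right).
\end{equation}
Every term of $\Psi_0$ is nonnegative. This sum is the trace--determinant potential of Byrd and Nocedal \cite{bn}, shifted by $n$. All three measures are finite for every nonsingular $\mH_0$, and none is assumed small. Finally, put
\[
K:=\left\lceil 64(\tau_0+1)^2+2\Psi_0\right\rceil .
\]

\subsection{The Assumptions}
The local results use only the following assumption, and only near $\vx_*$.

\begin{assume}\label{ass:local}
The point $\vx_*$ solves Eq.~\eqref{obj}, $\mJ_*$ is nonsingular, and there is $M>0$ with $\norm{\mJ(\vx)-\mJ_*}\le M\norm{\vx-\vx_*}$ for all $\vx$.
\end{assume}

Let $\omega=M/\mu^2$. The substitution $\vx\to\omega\mJ_*(\vx-\vx_*)$, $\mF\to\omega\mF$, $\mH_k\to\mJ_*\mH_k$, $\vc_k\to\vc_k/\omega$ maps runs of Algorithm~\ref{algo:unit} to runs of Algorithm~\ref{algo:unit}. It preserves the ``bad'' scheme and the products $\norm{\vc_k}\norm{\vy_k}$. In these \emph{normalized variables} we have $\vx_*=\bm0$, $\mJ_*=\mI$ and $\norm{\mJ(\vx)-\mI}\le\norm{\vx}$, and $\norm{\vx_k}$ equals the original $MR_k/\mu^2$. Integration along segments gives
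\begin{gather}
\tfrac12\norm{\vx}\le\norm{\mF(\vx)}\le\tfrac32\norm{\vx}\quad\text{if }\norm{\vx}\le1,\label{eq:equiv}\\
\norm{\vy_k-\vu_k}\le(\norm{\vx_k}+\norm{\vu_k})\,\norm{\vu_k}.\label{eq:taylor}
\end{gather}

The global result for the ``good'' scheme uses a global assumption.

\begin{assume}\label{ass:global}
There are $\bar\mu,\bar M>0$ such that $\norm{\mJ(\vx)\vu}\ge\bar\mu\norm{\vu}$ and $\norm{\mJ(\vx)-\mJ(\vx')}_F\le\bar M\norm{\vx-\vx'}$ for all $\vx,\vx',\vu$.
\end{assume}

By Hadamard's global inverse function theorem, $\mF$ is then a diffeomorphism of $\sR^n$. Hence the root is unique and $\norm{\vx_k-\vx_*}\le F_k/\bar\mu$.

\section{Main Results}\label{sec:main}

We first treat the ``bad'' scheme and its relatives with unit steps, then the damped ``good'' scheme, and then compare the two.

\subsection{Convergence Rate of Broyden's ``Bad'' Scheme}\label{subsec:bad}

When $\mH_0$ is arbitrary, $\mH_k$ may come arbitrarily close to a singular matrix. A short step then says nothing about the residual, and the classical argument stops. Our remedy is to follow the step divided by $\det\mH_k$. This vector controls the residual without any reference to $\mH_k^{-1}$.

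\begin{lemma}\label{lem:adj}
Run Algorithm~\ref{algo:unit} on any map $\mF$ with $\mF(\vx_0)\neq\bm0$, and let $\vv_0:=\vu_0/\det\mH_0$. There are vectors $\vv_k$ such that, for every iterate that is reached,
\begin{equation}\label{eq:adj}
\mF(\vx_k)=-\adj(\mH_k)\,\vv_k .
\end{equation}
If $\mF(\vx_k)\ne\bm0$, then $\vx_{k+1}-\vx_k=\det(\mH_k)\vv_k$, the vector $\vu_k$ is well defined and nonzero, and for some scalar $h_k\ne0$,
\begin{equation}\label{eq:v}
\vu_k=h_k\vv_k,\qquad \vu_k-\mH_k\vy_k=h_k\vv_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:adj} holds for $k=0$. Suppose that it holds for $k$ and that $\mF(\vx_k)\ne\bm0$. Then $\vv_k\ne\bm0$. Multiplying Eq.~\eqref{eq:adj} by $\mH_k$ gives $\vx_{k+1}-\vx_k=d_k\vv_k$ with $d_k=\det\mH_k$.

If $d_k\ne0$, take $h_k=d_k$. If $d_k=0$, then $k\ge1$ and $\vx_{k+1}=\vx_k$. The singular rule then makes $\vu_k$ a positive multiple of $h_{k-1}\vv_k$, which defines $h_k$. In both cases
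\[
\mF(\vx_{k+1})=\mF(\vx_k)+(d_k/h_k)\vy_k .
\]
Define $\vv_{k+1}$ by Eq.~\eqref{eq:v}. Since $\mH_{k+1}=\mH_k+h_k\vv_{k+1}\vc_k^\top$, Eq.~\eqref{eq:rankone} gives
\[
\adj(\mH_{k+1})\vv_{k+1}=\adj(\mH_k)\vv_{k+1}
=\adj(\mH_k)\vv_k-(d_k/h_k)\vy_k=-\mF(\vx_{k+1}).\qedhere
\]
\end{proof}

For the ``bad'' scheme we can bound both factors of Eq.~\eqref{eq:adj}. Write
\[
\mN_k:=\mI-\mH_k,\qquad \theta_k:=\frac{\norm{\vu_k-\mH_k\vy_k}}{\norm{\vy_k}},
\]
and note that $\theta_k=\norm{\mH_{k+1}-\mH_k}$ for this scheme. The next lemma needs no smoothness. In it, $\tau_0$ and $\Psi_0$ are computed with $\mI$ in place of $\mJ_*$.

\begin{lemma}\label{lem:core}
Let $k\ge1$. Suppose that the ``bad'' scheme performs iterations $0,\dots,k-1$, with $\norm{\vu_i-\vy_i}\le\delta_i\norm{\vy_i}$ and $\delta_i\le1/3$. Let $D\ge(\sum_{i<k}\delta_i^2)^{1/2}$. Then
\begin{equation}\label{eq:energy}
\norm{\mN_k}^2\le\norm{\mN_0}^2+D^2,\qquad \sum_{i<k}\theta_i^2\le(\tau_0+2D)^2,
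\end{equation}
and
\begin{equation}\label{eq:core}
F_k\le2e^{\Psi_0}\left(\frac{2(\tau_0+2D)}{\sqrt k}\right)^kF_0 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:core}. It remains to show that the iterates stay where $\mF$ is nearly linear.

\begin{theorem}\label{thm:bad}
Let Assumption~\ref{ass:local} hold, and let $\mH_0$ be any nonsingular matrix. If
\begin{equation}\label{eq:radius}
\eta:=K\nu^K\,\frac{MR_0}{\mu^2}\le\frac1{100},
\end{equation}
then Algorithm~\ref{algo:unit} with the ``bad'' update is well defined, and
\begin{equation}\label{eq:rate}
F_k\le2e^{\Psi_0}\left(\frac{2\tau_0+12\eta}{\sqrt k}\right)^kF_0\qquad\text{for all }k\ge1 .
\end{equation}
Moreover, the iterates reach $\vx_*$ or converge to it Q-superlinearly.
\end{theorem}

\begin{proof}
We use normalized variables, so that $F_0\le\frac32\eta/(K\nu^K)$ by Eq.~\eqref{eq:equiv}. Let $\beta_k=2\nu^k$ for $k<K$ and $\beta_k=2^{-k}$ for $k\ge K$, and put $\delta_k=6\nu\beta_kF_0$. Since $K\ge64$ and $\sum_{k\ge K}\beta_k^2\le\beta_0^2$,
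\begin{equation}\label{eq:delta}
\delta_k\le\frac{18\eta}K,\qquad
D:=\Big(\sum_{k\ge0}\delta_k^2\Big)^{1/2}\le\frac{18\eta\sqrt{K+1}}K\le\frac{19\eta}{\sqrt K}\le3\eta .
\end{equation}
We prove by induction on $k$ that
\begin{equation}\label{eq:induction}
\norm{\vx_i}\le1,\ \ F_i\le\beta_iF_0\quad(i\le k),\qquad
\norm{\vu_i-\vy_i}\le\delta_i\norm{\vy_i}\quad(i<k).
\end{equation}
This is clear for $k=0$. Assume it for $k$. If $F_k=0$, then $\vx_k=\vx_*$ by Eq.~\eqref{eq:equiv} and the method stops. So let $F_k>0$.

\emph{The next secant pair.} By Eqs.~\eqref{eq:energy} and \eqref{eq:delta},
\[
\norm{\mN_k}\le\nu(1+D^2/2)\le\nu(1+0.02/K).
\]
Hence $\norm{\mH_0},\norm{\mH_k}\le3\nu$, and $\norm{\vu_k}\le3\nu F_k$ whether or not the singular rule is used. Also $\norm{\vx_k}\le2F_k$. Thus
\[
\norm{\vx_{k+1}}\le\norm{\vx_k}+\norm{\vu_k}\le5\nu F_k\le\tfrac56\delta_k\le\tfrac16 .
\]
Eq.~\eqref{eq:taylor} now gives $\norm{\vy_k}\ge\frac56\norm{\vu_k}>0$ and
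$\norm{\vy_k-\vu_k}\le\frac56\delta_k\norm{\vu_k}\le\delta_k\norm{\vy_k}$. In particular, $\mH_{k+1}$ is defined.

\emph{The next residual.} Either $\vx_{k+1}=\vx_k$ or $\mF(\vx_{k+1})=\mN_k\mF(\vx_k)+\vy_k-\vu_k$. We have $\norm{\vy_k-\vu_k}\le\frac52\delta_k\nu F_k\le0.45\,\nu F_k/K$. Therefore
\[
F_{k+1}\le\nu\left(1+\frac1{2K}\right)F_k ,
\]
and the same bound holds at all earlier indices. If $k+1<K$, it follows that $F_{k+1}\le\sqrt e\,\nu^{k+1}F_0\le\beta_{k+1}F_0$. If $k+1\ge K$, then $2(\tau_0+2D)/\sqrt{k+1}\le1/4$ and $2e^{\Psi_0}\le2^{k+1}$ by the definition of $K$. In that case Eq.~\eqref{eq:core} gives $F_{k+1}\le2^{-k-1}F_0$.

This proves Eq.~\eqref{eq:induction}. Eq.~\eqref{eq:rate} follows from Eq.~\eqref{eq:core} and $D\le3\eta$.

\emph{Q-superlinear convergence.} Suppose that no $F_k$ vanishes. We have
\[
\vx_{k+2}-\vx_{k+1}=-\mH_{k+1}\mF(\vx_{k+1})=-(\mH_{k+1}-\mH_k)\mF(\vx_k).
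\]
At an ordinary iteration this follows from $\mH_{k+1}\vy_k=\vu_k=-\mH_k\mF(\vx_k)$. Under the singular rule it follows from $\vx_{k+1}=\vx_k$ and $\mH_k\mF(\vx_k)=\bm0$. Since $\mF$ is $2$-Lipschitz on the unit ball, $F_{k+2}\ge F_{k+1}-2\theta_kF_k$. For $q_k=F_{k+1}/F_k$ this reads
\[
q_{k+1}\ge1-2\theta_k/q_k .
\]
Fix $c\in(0,1/2]$. By Eq.~\eqref{eq:energy}, there is $k_0$ with $\theta_k\le c/4$ for all $k\ge k_0$. If $q_k\ge c$ for one $k\ge k_0$, then by induction $q_j\ge1/2$ for all $j>k$, which contradicts Eq.~\eqref{eq:rate}. Hence $q_k\to0$. By Eq.~\eqref{eq:equiv}, the ratio of successive errors tends to zero as well.
\end{proof}

\begin{remark}\label{rem:identity}
Take $\mH_0=\mI/L$. Then $\tau_0\le2\sqrt n$, $\nu\le2$ and $\Psi_0\le2n\ln\varkappa$. Hence $K=O(n\ln(2\varkappa))$, and Eq.~\eqref{eq:rate} gives
\[
F_k\le2\varkappa^{2n}\left(25n/k\right)^{k/2}F_0
\]
for every nonsingular $\mJ_*$, with no symmetry or definiteness. If $\norm{\mI-\mJ_*/L}\le1$, as holds when $\mJ_*$ is symmetric positive definite, then $\nu=1$. In that case Eq.~\eqref{eq:radius} allows $MR_0/\mu^2$ to be of order $1/(n\ln(2\varkappa))$.
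\end{remark}

The same two lemmas give a global statement that needs no differentiability.

\begin{corollary}\label{cor:global}
Let $\mF(\vx)=\vx-\mG(\vx)$, where $\mG$ is Lipschitz with constant $q<1/3$. For every $\vx_0$ and every nonsingular $\mH_0$, Algorithm~\ref{algo:unit} with the ``bad'' update is well defined, and $\limsup_k F_k^{1/k}\le2q/(1-q)<1$.
\end{corollary}

\begin{proof}
We have $\norm{\vu_i-\vy_i}\le q\norm{\vu_i}$. Thus $\vy_i\neq\bm0$, and
\[
\norm{(1-q^2)\vu_i-\vy_i}^2-q^2\norm{\vy_i}^2=(1-q^2)\left(\norm{\vu_i-\vy_i}^2-q^2\norm{\vu_i}^2\right)\le0 .
\]
After $\vx$ and the matrices $\mH_k$ are multiplied by $1-q^2$, Lemma~\ref{lem:core} applies with $\delta_i=q$ and $D=q\sqrt k$. Eq.~\eqref{eq:energy} gives $\norm{\adj(\mH_k)}=O(k^{(n-1)/2})$. Eq.~\eqref{eq:v} gives $\norm{\vv_{i+1}}\le\theta_i\norm{\vv_i}/(1-q)$. By the arithmetic--geometric mean inequality,
\[
\norm{\vv_k}\le\left(\frac{2q+\tau_0/\sqrt k}{1-q}\right)^k\norm{\vv_0}.
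\]
The claim follows from Eq.~\eqref{eq:adj}.
\end{proof}

\subsection{Convergence Rate of General Rank-One Schemes}\label{subsec:class}

We now allow any vectors $\vc_k$ that satisfy, for a constant $\Gamma\ge1$, the angle condition
\begin{equation}\label{eq:angle}
\norm{\vc_k}\norm{\vy_k}\le\Gamma .
\end{equation}
The ``bad'' scheme has $\Gamma=1$, and the inverse column-updating method has $\Gamma=\sqrt n$. Another example uses the ``good'' update whenever it satisfies Eq.~\eqref{eq:angle}, and the ``bad'' update otherwise.

The Frobenius potential is no longer available, and we have only an exponential bound on $\norm{\mH_k}$. The next lemma shows that the decay of $\vv_k$ outweighs it.

\begin{lemma}\label{lem:gay}
There is $p=p(n,\Gamma)$ with the following property. Suppose that Algorithm~\ref{algo:unit} performs the iterations $i=k,\dots,k+2n-1$, with Eq.~\eqref{eq:angle} and with $\norm{\vu_i-\vy_i}\le\delta\norm{\vu_i}$, where $\delta\le1/2$. Then
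\[
\norm{\vv_{k+2n}}\le(2+\norm{\mH_k})^p\,\delta\,\norm{\vv_k}.
\]
\end{lemma}

\begin{theorem}\label{thm:class}
Let Assumption~\ref{ass:local} hold, and let $\mH_0$ be any nonsingular matrix. There is a constant $C$, depending only on $n$, $\Gamma$ and $\mJ_*\mH_0$, with the following property. If $\rho:=CMR_0/\mu^2\le1/2$, then Algorithm~\ref{algo:unit} is well defined for every choice of the $\vc_k$ that satisfies Eq.~\eqref{eq:angle}, and
\[
\frac{MR_k}{\mu^2}\le\rho^{\,2^{\lfloor k/(2n)\rfloor}}\qquad\text{for all }k\ge0 .
\]
\end{theorem}

Both proofs are in Appendix~\ref{app:class}. The R-order $2^{1/(2n)}$ is the one found by Gay \cite{gay}. What is new is that convergence itself is proved, without an accurate $\mH_0$, restarts, or an assumed bound on the matrices.

\subsection{Convergence Rate of Broyden's ``Good'' Scheme}\label{subsec:good}

For the ``good'' scheme the danger is a nearly singular $\mB_k$, which produces a very long step. Proposition~\ref{prop:good} below shows that this can destroy convergence. Algorithm~\ref{algo:damped} therefore caps the step and tests it. The update is the classical one, and each iteration evaluates $\mF$ once.

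\begin{algorithm}[t]
\caption{Damped ``good'' scheme}\label{algo:damped}
\begin{algorithmic}[1]
\STATE Choose any $\vx_0$, any $\mB_0$, and caps $\Delta_0\ge\Delta_1\ge\dots>0$.
\FOR{$k\ge0$, while $\mF(\vx_k)\ne\bm0$}
\STATE If $\mB_k$ is nonsingular, set $t_k=\min\{1,\Delta_k/\norm{\mB_k^{-1}\mF(\vx_k)}\}$ and $\vu_k=-t_k\mB_k^{-1}\mF(\vx_k)$. Otherwise set $t_k=0$ and take $\vu_k\in\ker\mB_k$ with $\norm{\vu_k}=\Delta_k$.
\STATE Set $\vy_k=\mF(\vx_k+\vu_k)-\mF(\vx_k)$ and $\mB_{k+1}=\mB_k+(\vy_k-\mB_k\vu_k)\vu_k^\top/\norm{\vu_k}^2$.
\STATE If $\norm{\vy_k-\mB_k\vu_k}\le\frac12\norm{\mB_k\vu_k}$, accept $\vx_{k+1}=\vx_k+\vu_k$. Otherwise set $\vx_{k+1}=\vx_k$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:good}
Let Assumption~\ref{ass:global} hold, let $\Delta_0\le\bar\mu/(4\bar M)$, and let $\vx_0$ and $\mB_0$ be arbitrary. Put
\[
\Lambda:=\frac{\norm{\mB_0-\mJ(\vx_0)}_F}{\bar\mu}+\frac{6\bar MF_0}{\bar\mu^2}.
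\]
Then the residuals of Algorithm~\ref{algo:damped} are nonincreasing, and
\[
F_k\le\left(\frac{2\Lambda}{\sqrt m}\right)^mF_0
\qquad\text{for every integer $m$ with }\ 1\le m\le k-22\Lambda^2-\frac{4F_0}{\bar\mu\Delta_k}.
\]
\end{theorem}

\begin{proof}
Dividing $\mF$ and $\mB_k$ by $\bar\mu$, we may assume $\bar\mu=1$. Put
\[
\sigma_k=\norm{\mB_k-\mJ(\vx_k)}_F,\quad
a_k=\frac{\norm{(\mB_k-\mJ(\vx_k))\vu_k}}{\norm{\vu_k}},\quad
b_k=\frac{\norm{\vy_k-\mJ(\vx_k)\vu_k}}{\norm{\vu_k}}.
\]
Then $b_k\le\bar M\norm{\vu_k}/2\le1/8$, and
\begin{equation}\label{eq:ab}
\norm{\vy_k-\mB_k\vu_k}\le(a_k+b_k)\norm{\vu_k},\quad
\norm{\mB_k\vu_k}\ge(1-a_k)\norm{\vu_k},\quad
\norm{\vy_k}\ge\tfrac78\norm{\vu_k}.
\end{equation}
In particular, every step with $a_k\le1/4$ is accepted.

\emph{Length of the path.} At an accepted step, $\mF(\vx_{k+1})=(1-t_k)\mF(\vx_k)+\vy_k-\mB_k\vu_k$ and $\norm{\mB_k\vu_k}=t_kF_k$. Hence
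\[
F_k-F_{k+1}\ge\tfrac12\norm{\mB_k\vu_k}\ge\tfrac13\norm{\vy_k}\ge\tfrac14\norm{\vu_k}.
\]
So the residuals are nonincreasing and $\sum_k\norm{\vx_{k+1}-\vx_k}\le4F_0$.

\emph{Error of the matrices.} The update changes $\mB_k$ only on the line spanned by $\vu_k$, so $\norm{\mB_{k+1}-\mJ(\vx_k)}_F^2=\sigma_k^2-a_k^2+b_k^2$. At a rejected step, $b_k\le a_k/2$. At an accepted step, $b_k\le\bar M\norm{\vx_{k+1}-\vx_k}/2$. In both cases
\[
\sigma_{k+1}\le\left(\sigma_k^2-\tfrac34a_k^2\right)^{1/2}+\tfrac32\bar M\norm{\vx_{k+1}-\vx_k}.
\]
Let $S_k=(\sigma_k^2+\frac34\sum_{i<k}a_i^2)^{1/2}$. The triangle inequality in $\sR^2$ gives $S_{k+1}\le S_k+\frac32\bar M\norm{\vx_{k+1}-\vx_k}$. Thus $S_k\le\Lambda$ and $\sum_ia_i^2\le\frac43\Lambda^2$.

\emph{Counting.} Call step $i$ regular if $a_i\le1/4$ and $t_i=1$. At most $22\Lambda^2$ steps have $a_i>1/4$. An accepted step $i<k$ with $t_i<1$ has length $\Delta_i\ge\Delta_k$, so there are at most $4F_0/\Delta_k$ such steps. Unless the method has stopped, at least $m$ of the first $k$ steps are therefore regular.

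At a regular step, Eq.~\eqref{eq:ab} gives $F_{i+1}/F_i\le\frac43(a_i+b_i)$. The $b_i$ of the accepted steps sum to at most $2\bar MF_0\le\Lambda/3$. Hence
\[
\sum_{i\text{ regular}}\left(\frac{F_{i+1}}{F_i}\right)^2\le\frac{16}9\left(\frac2{\sqrt3}+\frac13\right)^2\Lambda^2\le4\Lambda^2 .
\]
Apply the arithmetic--geometric mean inequality to $m$ regular steps, and bound the other ratios by one.
\end{proof}

\begin{remark}
With a constant cap, $k-m$ can be taken constant. If $\bar\mu/\bar M$ is unknown, take $\Delta_k=(k+1)^{-1/2}$ and apply the theorem from the first index at which the cap is small enough. This gives a bound of the same form with $m=k-O(\sqrt k)$.
\end{remark}

\subsection{Comparison Between Broyden's ``Good'' and ``Bad'' Schemes}\label{subsec:compare}

One might hope to globalize the ``bad'' scheme in the same way. Call a sequence a \emph{damped ``bad'' sequence} if $\vx_{k+1}=\vx_k-t_k\mH_k\mF(\vx_k)$ with arbitrary $t_k\in\sR$, and $\mH_{k+1}$ is the ``bad'' update for a nonzero multiple $\vu_k$ of $\mH_k\mF(\vx_k)$ and $\vy_k=\mF(\vx_k+\vu_k)-\mF(\vx_k)$. This allows exact and inexact line searches, negative step sizes and rejected steps.

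\begin{theorem}\label{thm:stall}
Let $n\ge2$ and $C\ge1$. There is a nonempty open set of triples $(\mA,\mH_0,\vx_0)$, with $\mA$ and $\mH_0$ nonsingular and $\vx_0\neq\bm0$, on which every damped ``bad'' sequence for $\mF(\vx)=\mA\vx$ satisfies, for all $k$,
\[
F_i\le CF_0\ \text{ for all }i<k\quad\Longrightarrow\quad F_k\ge0.9\,F_0 .
\]
The set contains triples in which $\mA$ and $\mH_0$ are symmetric positive definite.
\end{theorem}

The proof is in Appendix~\ref{app:stall}. The case $C=1$ covers every monotone rule. A larger $C$ covers nonmonotone rules such as that of \cite{lf}, which enforces $F_{k+1}\le(1+\eta_k)F_k$ for a prescribed summable sequence $\eta_k$. On the same problems the undamped scheme converges by Theorem~\ref{thm:bad}, since $M$ can be taken arbitrarily small. Thus the ``bad'' scheme may have to increase the residual greatly before it can decrease it. Table~\ref{table:res} summarizes the four cases.

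\begin{table}[t]
\centering
\caption{The two schemes with an arbitrary nonsingular initial matrix.}\label{table:res}
\begin{tabular}{lll}
\toprule
 & The ``good'' scheme & The ``bad'' scheme\\
\midrule
Unit steps & can fail locally (Proposition~\ref{prop:good}) & converges locally (Theorem~\ref{thm:bad})\\
Damped steps & converges globally (Theorem~\ref{thm:good}) & can fail on linear systems (Theorem~\ref{thm:stall})\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{thm:bad} also bears on the experiments of \cite{lyz} with scaled Jacobians. There the ``bad'' scheme did well with the scale $s=100$, which lies outside the earlier theory, and it failed on one problem with $s=0.2$. For $\mB_0=s\mJ_*$ with $s>0$, we have $\nu=1$ exactly when $s\ge1/2$. For $s\ge1$, Eq.~\eqref{eq:radius} allows $MR_0/\mu^2$ of order $1/(n\ln(2s))$, so overestimating the Jacobian costs only a logarithm in $s$. For $s<1/2$ the factor $\nu^K$ appears.

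\section{Examples}\label{sec:examples}

Both examples have the form $\mF(\vx)=\phi(\norm{\vx})\vx$ with a fixed smooth function $\phi$ that vanishes on $[2,\infty)$. They satisfy Assumption~\ref{ass:local} with $\vx_*=\bm0$, $\mJ_*=\mI$ and a universal constant $M$. An iterate of norm at least $2$ is a different root, at which the method stops. Let $\mF^{(1)}$ be such a map with $\phi=1$ on $[0,1]$, and let $\mF^{(2)}$ be one with $\phi(r)=1-r^2$ near $0$.

The first example shows that, for $\nu>1$, the radius in Eq.~\eqref{eq:radius} must in general be exponentially small in $K$.

\begin{proposition}\label{prop:radius}
For each $n\ge3$ there is $\mH_0$ with $\nu\le14$ and $K=O(n)$ such that the ``bad'' scheme for $\mF^{(1)}$, started at $\vx_0=2^{2-n}\ve_1$, does not converge to $\vx_*$.
\end{proposition}

\begin{proof}
Put $\ve_{n+1}=\bm0$ and $\vp_j=\ve_j-2\ve_{j+1}$. Let $\mH_0\ve_1=\vp_1$ and $\mH_0\ve_j=5\vp_j$ for $j\ge2$. Then $\norm{\mI-\mH_0}\le14$ and $\det\mH_0=5^{n-1}$, so $K=O(n)$. We claim that for $0\le k\le n-2$,
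\[
\vx_k=2^{k+2-n}\ve_{k+1},\qquad\mH_k\ve_{k+1}=\vp_{k+1},\qquad\mH_k\ve_j=5\vp_j\quad(j\ge k+2).
\]
The claim holds for $k=0$, and the claim for $k$ gives $\vx_{k+1}=2^{k+3-n}\ve_{k+2}$. If $k\le n-3$, both points lie in the unit ball, so $\vy_k=\vu_k$ is parallel to $\vp_{k+1}$. Since $\vp_{k+1}-\mH_k\vp_{k+1}=10\vp_{k+2}$ and $\norm{\vp_{k+1}}^2=5$, we get $\mH_{k+1}=\mH_k+2\vp_{k+2}\vp_{k+1}^\top$. This gives the claim for $k+1$. Hence $\vx_{n-1}=2\ve_n$.
\end{proof}

The second example shows that Theorem~\ref{thm:bad} has no analogue for the ``good'' scheme, however small the neighborhood.

\begin{proposition}\label{prop:good}
Consider the ``good'' scheme with unit steps.
\begin{enumerate}
\item[(a)] For $\mF^{(2)}$ with $n=2$ and $\mH_0$ the rotation by $\pi/2$, it fails to converge to $\vx_*$ from every sufficiently small $\vx_0\ne\bm0$.
\item[(b)] For $\mF^{(1)}$ and every nonsingular $\mH_0$ such that $\vu^\top\mH_0\vu$ takes both signs, it fails from points arbitrarily close to $\vx_*$.
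\end{enumerate}
In both cases all matrices used by the method are nonsingular.
\end{proposition}

\begin{proof}
Let $\gamma=\vu_0^\top\mH_0\vy_0/\norm{\vu_0}^2$. If $\gamma\ne0$, then $\det\mH_1=\det\mH_0/\gamma$ by Eq.~\eqref{eq:rankone}, and Lemma~\ref{lem:adj} gives
\[
\vu_1=(\vu_0-\mH_0\vy_0)/\gamma=-\mH_0\mF(\vx_1)/\gamma .
\]
It suffices to make $\vu_1$ so long that $\norm{\vx_2}\ge2$.

(a) Let $r=\norm{\vx_0}$ and $\phi_i=1-\norm{\vx_i}^2$. Then $\vu_0=-\phi_0\mH_0\vx_0$ is orthogonal to $\vx_0$. So $\norm{\vx_1}^2=(1+\phi_0^2)r^2$ and $\phi_0-\phi_1=\phi_0^2r^2$. It follows that
\[
\vu_0^\top\mH_0\vy_0=-\phi_0\,\vx_0^\top\vy_0=\phi_0(\phi_0-\phi_1)r^2=\phi_0^3r^4 .
\]
Thus $\gamma=\phi_0r^2$, and $\norm{\vu_1}\sim\sqrt2/r$ as $r\to0$.

(b) Take $\vu_0$ of any fixed small length and $\vx_0=-\mH_0^{-1}\vu_0$. Then $\vy_0=\vu_0$, and the inner product of $\vu_1$ with $\vu_0$ shows that $\norm{\vu_1}\ge\norm{\vu_0}\,|1-\gamma|/|\gamma|$. The direction of $\vu_0$ can be chosen so that $\gamma$ is nonzero and as small as we like.
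\end{proof}

\section{Comparison with Existing Explicit Rates of Quasi-Newton Methods}\label{sec:compare}

\begin{enumerate}
\item The rate of \cite[Theorem~2]{lyz} for the ``bad'' scheme needs $\tau_0\le1/2$ and has the base $O(\tau_0+\sqrt{MR_0/\mu^2})/\sqrt k$. In that range $\nu=1$, $\Psi_0=O(1)$ and $K=O(1)$. So, up to universal constants, Theorem~\ref{thm:bad} contains that rate and removes the square root. It also covers every larger $\tau_0$, and it has no explicit dependence on $n$.
\item For strongly convex minimization, Rodomanov and Nesterov \cite{rn} showed that BFGS started from $L\mI$ enters its superlinear phase after $O(n\ln(2\varkappa))$ steps. Their analysis relies on positive definiteness. Remark~\ref{rem:identity} gives the same order for arbitrary nonsingular Jacobians, although the neighborhood is exponentially small when $\nu>1$.
\item The global superlinear rate of \cite{jm} needs a strongly monotone Lipschitz map and an online-learning update. Theorem~\ref{thm:good} needs no monotonicity and uses Broyden's own update. On the other hand, \cite{jm} also gives a linear rate from the first step, and it measures the variation of the Jacobian in the spectral norm. Our constant $\bar M$ can be larger than theirs by a factor $\sqrt n$.
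\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

Broyden's ``bad'' scheme needs no accurate initial matrix for local superlinear convergence. The same holds, in the R-superlinear sense, for every rank-one secant update that satisfies the angle condition. The ``good'' scheme does need either an assumption on the matrix or a safeguard, but it can be globalized by controlling the residual, and the ``bad'' scheme cannot. Since solvers usually control the residual, this offers one rigorous reason for the reputations of the two schemes. All our results assume exact arithmetic. We leave open whether the undamped ``good'' scheme converges from most nearby points for almost every initial matrix.

\appendix

\section{Missing Proof in Section~\ref{subsec:bad}}\label{app:core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\mP_i=\vy_i\vy_i^\top/\norm{\vy_i}^2$, $\va_i=\mN_i\vy_i/\norm{\vy_i}$ and $\vb_i=(\vu_i-\vy_i)/\norm{\vy_i}$. The update reads $\mN_{i+1}=\mN_i(\mI-\mP_i)-\vb_i\vy_i^\top/\norm{\vy_i}$, so
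\[
\mN_{i+1}\mN_{i+1}^\top=\mN_i\mN_i^\top-\va_i\va_i^\top+\vb_i\vb_i^\top .
\]
Since $\norm{\vb_i}\le\delta_i$, taking largest eigenvalues gives the first bound in Eq.~\eqref{eq:energy}. Taking traces gives $\sum_{i<k}\norm{\va_i}^2\le\tau_0^2+D^2$. As $\theta_i=\norm{\va_i+\vb_i}$, the second bound follows from the triangle inequality.

Next let $m_i=\norm{\vu_i}/\norm{\vy_i}\in[\frac23,\frac43]$. Eq.~\eqref{eq:v} gives
\begin{equation}\label{eq:vprod}
\norm{\vv_k}=\norm{\vv_0}\prod_{i<k}\frac{\theta_i}{m_i},\qquad\norm{\vv_0}\le\frac{s_1F_0}{|\det\mH_0|}.
\end{equation}
From $\mH_{i+1}=\mH_i(\mI-\mP_i)+\vu_i\vy_i^\top/\norm{\vy_i}^2$ we get $\norm{\mH_{i+1}}_F^2\le\norm{\mH_i}_F^2+m_i^2$. Applying $s\le e^{(s^2-1)/2}$ to the $n-1$ largest singular values of $\mH_k$ yields
\begin{equation}\label{eq:adjbound}
\norm{\adj(\mH_k)}\le e^{(\norm{\mH_k}_F^2-n+1)/2}\le e^{(\norm{\mH_0}_F^2-n+1)/2}\prod_{i<k}e^{m_i^2/2}.
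\end{equation}
Since $\Psi_0=\norm{\mH_0}_F^2-n-2\ln|\det\mH_0|$, Eqs.~\eqref{eq:adj}, \eqref{eq:vprod} and \eqref{eq:adjbound} give
\[
F_k\le s_1e^{(\Psi_0+1)/2}F_0\prod_{i<k}\frac{e^{m_i^2/2}}{m_i}\,\theta_i .
\]
We bound the three ingredients in turn. The function $e^{m^2/2}/m$ is convex and is less than $2$ at $m=\frac23$ and $m=\frac43$, so it is less than $2$ between them. The inequality $s_1^2/2\le e^{s_1^2/2-1}$ gives $s_1e^{1/2}\le2e^{(s_1^2-1)/2}/s_1\le2e^{\Psi_0/2}$. Finally, $\prod_{i<k}\theta_i\le((\tau_0+2D)/\sqrt k)^k$ by Eq.~\eqref{eq:energy} and the arithmetic--geometric mean inequality. This proves Eq.~\eqref{eq:core}.
\end{proof}

\section{Missing Proofs in Section~\ref{subsec:class}}\label{app:class}

With $h_i$ from Lemma~\ref{lem:adj}, put $\vw_i=\vy_i/h_i$, $\hat\vc_i=h_i\vc_i$, $\vr_i=\vv_i-\vw_i$ and $T_i=2+\norm{\mH_i}$. Then
\begin{equation}\label{eq:scaled}
\vv_{i+1}=\vv_i-\mH_i\vw_i=\mN_i\vv_i+\mH_i\vr_i,\qquad
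\mN_{i+1}=\mN_i-\vv_{i+1}\hat\vc_i^\top,\qquad
\hat\vc_i^\top\vw_i=1,
\end{equation}
and $\norm{\hat\vc_i}\norm{\vw_i}\le\Gamma$. Call iteration $i$ \emph{$\delta$-linear} if $\norm{\vu_i-\vy_i}\le\delta\norm{\vu_i}$, that is, if $\norm{\vr_i}\le\delta\norm{\vv_i}$. A $\frac12$-linear iteration has $\frac12\norm{\vv_i}\le\norm{\vw_i}\le\frac32\norm{\vv_i}$ and hence $\norm{\vv_{i+1}}\le T_i\norm{\vw_i}$. Therefore it satisfies
\begin{equation}\label{eq:growth}
\norm{\vv_{i+1}}\le2T_i\norm{\vv_i},\qquad
\norm{\vv_{i+1}\hat\vc_i^\top}\le\Gamma T_i,\qquad
T_{i+1}\le2\Gamma T_i .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:gay}}
\begin{proof}
Write $X\lesssim Y$ if $X\le T_k^{p}Y$ for some $p$ that depends only on $n$ and $\Gamma$. Since $T_k\ge2$, this notation absorbs constants that depend on $n$ and $\Gamma$. By Eq.~\eqref{eq:growth}, throughout the $2n$ iterations we have $\norm{\mH_i}\lesssim1$, $\norm{\vv_{i+1}\hat\vc_i^\top}\lesssim1$ and $\norm{\vv_i}\lesssim\norm{\vv_k}$. Define polynomials in a scalar $z$ by
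\[
\chi_i=\det(z\mI-\mN_i),\quad
\va_i=\adj(z\mI-\mN_i)\vv_i,\quad
\vb_i=\chi_i\vv_i,\quad
\bm\xi_i=\adj(z\mI-\mN_i)\mH_i\vr_i .
\]
Eqs.~\eqref{eq:rankone} and \eqref{eq:scaled} give $\va_{i+1}=\adj(z\mI-\mN_i)\vv_{i+1}$ and $\chi_{i+1}=\chi_i+\hat\vc_i^\top\va_{i+1}$. We also have $\adj(z\mI-\mN_i)\mN_i=z\adj(z\mI-\mN_i)-\chi_i\mI$ and $\hat\vc_i^\top\vv_i=1+\hat\vc_i^\top\vr_i$. Substituting,
\begin{equation}\label{eq:poly}
\va_{i+1}=z\va_i-\vb_i+\bm\xi_i,\qquad
\vb_{i+1}=\vv_{i+1}\hat\vc_i^\top\left(z\va_i-\chi_i\vr_i+\bm\xi_i\right).
\end{equation}
The coefficients of $\chi_i$ and $\adj(z\mI-\mN_i)$ are fixed polynomials in the entries of $\mN_i$. So all coefficients of $\bm\xi_i$ and $\chi_i\vr_i$ have norm $\lesssim\delta\norm{\vv_k}$.

Say that a vector polynomial has \emph{order $j$} if its coefficients of $z^0,\dots,z^{j-1}$ have norm $\lesssim\delta\norm{\vv_k}$. Suppose that $\va_i$ and $\vb_i$ have order $j$. By Eq.~\eqref{eq:poly}, $\va_{i+1}$ has order $j$ and $\vb_{i+1}$ has order $j+1$. By Eq.~\eqref{eq:poly} again, $\va_{i+2}$ and $\vb_{i+2}$ both have order $j+1$. Every polynomial has order $0$, so after $n$ such rounds $\va_{k+2n}$ has order $n$. Its coefficient of $z^{n-1}$ is $\vv_{k+2n}$.
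\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
\begin{proof}
We use normalized variables. If the method stops inside the unit ball, it stops at $\vx_*$ and the remaining bounds are trivial. Let $V_j=\norm{\vv_{2nj}}$ and $\bar T_k=(2\Gamma)^kT_0$. Block $j$ consists of the indices $2nj\le k<2n(j+1)$.

Suppose that $k$ lies in block $j$, that $\norm{\vx_k}\le1$, and that all iterations before $k$ are $\frac12$-linear. Then $T_i\le\bar T_k$ for $i\le k$. Eqs.~\eqref{eq:equiv}, \eqref{eq:adj} and \eqref{eq:growth} give
\[
\norm{\vx_k}+\norm{\vu_k}\le\left(2+\max\{\norm{\mH_0},\norm{\mH_k}\}\right)F_k
\le\bar T_k^{\,n}\norm{\vv_k}\le\bar T_k^{\,n}(2\bar T_k)^{2n}V_j .
\]
Choose $Q\ge2$, depending only on $n$, $\Gamma$ and $T_0$, such that $\bar T_k^{\,n}(2\bar T_k)^{2n}\le Q^{j+1}$ and $\bar T_k^{\,p}\le Q^{j+1}$ for all $j$ and all $k$ in block $j$. Put $W_j=Q^{2j+4}V_j$.

Assume that $W_j\le1/2$, that $\norm{\vx_{2nj}}\le1$, and that all earlier iterations are $\frac12$-linear. Apply the display above and Eq.~\eqref{eq:taylor} successively to the indices $k$ of block $j$. This shows that
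\[
\max\{\norm{\vx_k},\norm{\vx_{k+1}}\}\le\norm{\vx_k}+\norm{\vu_k}\le Q^{j+1}V_j\le W_j\le\tfrac12 ,
\]
and that iteration $k$ is $(Q^{j+1}V_j)$-linear. In particular $\vy_k\ne\bm0$, so the iteration is well defined. Lemma~\ref{lem:gay} now gives $V_{j+1}\le Q^{2j+2}V_j^2$, that is, $W_{j+1}\le W_j^2$. The three assumptions thus pass to block $j+1$.

Finally, let $C=\max\{1,\frac32Q^4\norm{\mH_0}/|\det\mH_0|\}$. If $\rho=C\norm{\vx_0}\le1/2$, then $\norm{\vx_0}\le1$ and $W_0\le\rho$. By induction, $\norm{\vx_k}\le W_j\le\rho^{2^j}$ throughout block $j$.
\end{proof}

\section{Missing Proof in Section~\ref{subsec:compare}}\label{app:stall}

\begin{proof}[Proof of Theorem~\ref{thm:stall}]
In this proof put
\[
\vf_k=\mA\vx_k,\quad\mN_k=\mI-\mA\mH_k,\quad\vz_k=\mN_k\vf_k,\quad\vp_k=\vf_k-\vz_k,\quad\vg_k=\mN_k\vp_k .
\]
Suppose that $\vp_k\ne\bm0$, and let $\lambda_k=\vp_k^\top\vf_k/\norm{\vp_k}^2$. We have $\vf_{k+1}=\vf_k-t_k\vp_k$, and $\vy_k$ is a nonzero multiple of $\vp_k$. Hence
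\begin{equation}\label{eq:damped}
\mN_{k+1}=\mN_k-\frac{\vg_k\vp_k^\top}{\norm{\vp_k}^2},\qquad
\vz_{k+1}=\vz_k-\lambda_k\vg_k,\qquad
\vg_{k+1}=\lambda_k\mN_{k+1}\vg_k .
\end{equation}
The first formula is the update. It gives $\mN_{k+1}\vp_k=\bm0$, so $\vz_{k+1}=\mN_{k+1}\vf_k$, which is the second formula. Then $\vp_{k+1}=(1-t_k)\vp_k+\lambda_k\vg_k$, which gives the third.

\emph{The open set.} Let $Z=10C$, $\epsilon=1/(3Z)$, $\vw=\ve_1+\sqrt{Z^2-1}\,\ve_2$ and $\mPi=\vw\ve_1^\top$. Then $\mPi^2=\mPi$ and $\norm{\mPi}=\norm{\vw}=Z$. The norm $|\vx|:=\norm{\mPi\vx}+\norm{\vx-\mPi\vx}$ satisfies $\norm{\vx}\le|\vx|\le3Z\norm{\vx}$ and $|\mPi\vx|\le|\vx|$. Consequently
\begin{equation}\label{eq:adapted}
\norm{\mN-\mPi}\le\epsilon\quad\Longrightarrow\quad|\mN\vx|\le2|\vx|\ \text{ for all }\vx .
\end{equation}
Consider the open set of triples for which $\mA$ and $\mH_0$ are nonsingular and
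\[
\norm{\mN_0-\mPi}<\epsilon/2,\qquad\norm{\vz_0-\vw}<\epsilon/2,\qquad|\vg_0|<\epsilon/4,\qquad\norm{\vf_0}<1.1 .
\]
These inequalities hold at $\mN_0=\mPi$, $\vf_0=\ve_1$, where $\vg_0=\bm0$. So they also hold at $\mN_0=(1-s)\mPi$, $\vf_0=\ve_1$ for small $s>0$. For this choice, $\mI-\mN_0=\mS\mD\mS^{-1}$ with a real matrix $\mS$ and $\mD=\mathrm{diag}(s,1,\dots,1)$. The triple $\mA=\mS\mD\mS^\top$, $\mH_0=(\mS\mS^\top)^{-1}$, $\vx_0=\mA^{-1}\ve_1$ therefore lies in the set, and both of its matrices are symmetric positive definite.

\emph{Stagnation.} We show by induction that, if $F_i\le CF_0$ for all $i<k$, then
\begin{equation}\label{eq:trap}
\norm{\mN_k-\mPi}\le\epsilon,\qquad\norm{\vz_k-\vw}\le\epsilon,\qquad|\vg_k|\le2^{-k}|\vg_0| .
\end{equation}
This holds for $k=0$. Assume it up to $k$, and assume $F_i\le CF_0$ for $i\le k$. For these $i$,
\[
\norm{\vp_i}\ge Z-\epsilon-1.1C\ge8C,\qquad|\lambda_i|\le\norm{\vf_i}/\norm{\vp_i}\le1/4 .
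\]
By Eq.~\eqref{eq:damped}, both $\norm{\mN_{i+1}-\mN_i}$ and $\norm{\vz_{i+1}-\vz_i}$ are at most $|\vg_i|$. Since $\sum_{i\le k}|\vg_i|\le2|\vg_0|<\epsilon/2$, the first two bounds of Eq.~\eqref{eq:trap} hold at $k+1$. Eqs.~\eqref{eq:damped} and \eqref{eq:adapted} then give $|\vg_{k+1}|\le|\vg_k|/2$, which completes the induction.

Finally, Eq.~\eqref{eq:trap} gives
\[
F_k\ge\frac{\norm{\vz_k}}{\norm{\mN_k}}\ge\frac{Z-\epsilon}{Z+\epsilon}\ge0.99\ge0.9\,F_0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{broyden} C.~G. Broyden. A class of methods for solving nonlinear simultaneous equations. \emph{Math. Comp.}, 19:577--593, 1965.
\bibitem{bdm} C.~G. Broyden, J.~E. Dennis, and J.~J. Mor\'e. On the local and superlinear convergence of quasi-Newton methods. \emph{J. Inst. Math. Appl.}, 12:223--245, 1973.
\bibitem{bn} R.~H. Byrd and J.~Nocedal. A tool for the analysis of quasi-Newton methods with application to unconstrained minimization. \emph{SIAM J. Numer. Anal.}, 26:727--739, 1989.
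\bibitem{ds} J.~E. Dennis and R.~B. Schnabel. \emph{Numerical Methods for Unconstrained Optimization and Nonlinear Equations}. SIAM, 1996.
\bibitem{dfw} P.~Deuflhard, R.~Freund, and A.~Walter. Fast secant methods for the iterative solution of large nonsymmetric linear systems. \emph{Impact Comput. Sci. Engrg.}, 2:244--276, 1990.
\bibitem{gay} D.~M. Gay. Some convergence properties of Broyden's method. \emph{SIAM J. Numer. Anal.}, 16:623--630, 1979.
\bibitem{griewank86} A.~Griewank. The ``global'' convergence of Broyden-like methods with a suitable line search. \emph{J. Austral. Math. Soc. Ser. B}, 28:75--92, 1986.
\bibitem{griewank87} A.~Griewank. The local convergence of Broyden-like methods on Lipschitzian problems in Hilbert spaces. \emph{SIAM J. Numer. Anal.}, 24:684--705, 1987.
\bibitem{griewank12} A.~Griewank. Broyden updating, the good and the bad! \emph{Doc. Math.}, Extra Volume ISMP:301--315, 2012.
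\bibitem{jm} R.~Jiang and A.~Mokhtari. Online learning guided quasi-Newton methods with global non-asymptotic convergence. arXiv:2410.02626, 2024.
\bibitem{lf} D.-H. Li and M.~Fukushima. A derivative-free line search and global convergence of Broyden-like method for nonlinear equations. \emph{Optim. Methods Softw.}, 13:181--201, 2000.
\bibitem{lyz} D.~Lin, H.~Ye, and Z.~Zhang. Explicit superlinear convergence rates of Broyden's method in nonlinear equations. arXiv:2109.01974, 2021.
\bibitem{block} C.~Liu, C.~Chen, L.~Luo, and J.~C.~S. Lui. Block Broyden's methods for solving nonlinear equations. In \emph{Advances in Neural Information Processing Systems}, 2023.
\bibitem{lopes} V.~L.~R. Lopes and J.~M. Mart\'inez. Convergence properties of the inverse column-updating method. \emph{Optim. Methods Softw.}, 6:127--144, 1995.
\bibitem{martinez} J.~M. Mart\'inez. Practical quasi-Newton methods for solving nonlinear systems. \emph{J. Comput. Appl. Math.}, 124:97--121, 2000.
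\bibitem{mz} J.~M. Mart\'inez and M.~C. Zambaldi. An inverse column-updating method for solving large-scale nonlinear systems of equations. \emph{Optim. Methods Softw.}, 1:129--140, 1992.
\bibitem{mt} J.~J. Mor\'e and J.~A. Trangenstein. On the global convergence of Broyden's method. \emph{Math. Comp.}, 30:523--540, 1976.
\bibitem{oleary} D.~P. O'Leary. Why Broyden's nonsymmetric method terminates on linear equations. \emph{SIAM J. Optim.}, 5:231--235, 1995.
\bibitem{rn} A.~Rodomanov and Y.~Nesterov. New results on superlinear convergence of classical quasi-Newton methods. \emph{J. Optim. Theory Appl.}, 188:744--769, 2021.
\bibitem{ylz} H.~Ye, D.~Lin, and Z.~Zhang. Greedy and random Broyden's methods with explicit superlinear convergence rates in nonlinear equations. arXiv:2110.08572, 2021.
\end{thebibliography}

\end{document}
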